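\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The diagonal family and topological complexity]{Classifying spaces for the diagonal family and the topological complexity of nilmanifolds, solvmanifolds and locally symmetric spaces}
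\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a group $G$ and an integer $r\geq 2$, let $\calD$ be the family of subgroups of $G^r$ that are conjugate into the diagonal. We show that if $G$ is virtually polycyclic and has unique roots, then the $r$-th topological complexity of $G$ and the $\calD$-geometric dimension of $G^r$ are both equal to $r\,h(G)-h(Z(G))$, where $h$ is the Hirsch length. This determines the topological complexity of every nilmanifold, and shows that the upper bound found by Grant in 2012 is always attained. We also compute the parametrized topological complexity of all epimorphisms defined on these groups, and we show that closed locally symmetric spaces of non-compact type have maximal topological complexity. The proofs rest on a filtration by rank, push-outs in the style of L\"uck and Weiermann, and the Mayer--Vietoris sequence.
\end{abstract}
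\maketitle

\section{Introduction}

\noindent Let $M$ be a path-connected space and let $r\geq 2$. Evaluating a path at $r$ equally spaced times gives a fibration $M^{[0,1]}\to M^r$. The \emph{$r$-th topological complexity} $\TC_r(M)$ is the least $m$ such that $M^r$ is covered by $m+1$ open sets over each of which this fibration has a section \cite{Far03,Rud10}. We write $\TC=\TC_2$. If $M$ is aspherical, these numbers depend only on $G=\pi_1(M)$ and are denoted by $\TC_r(G)$. Farber \cite{Far06} posed the problem of expressing $\TC(G)$ in terms of the algebra of $G$.

The problem can be phrased in terms of classifying spaces for families. Let $\calD$ be the family of subgroups of $G^r$ that are conjugate into the diagonal. When $G$ has a finite classifying space, $\TC_r(G)$ is the least dimension of a skeleton of $E_{\calD}(G^r)$ that receives an equivariant map from $E(G^r)$ \cite{FGLO19,FO19}. In particular
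\[\TC_r(G)\leq \gd_{\calD}(G^r),\]
where $\gd_{\calD}$ is the least dimension of a model for the classifying space.

The answer to Farber's problem is known for several classes of groups with small centralizers. Following work of Farber and Mescher \cite{FM20}, Dranishnikov \cite{Dra20} showed that $\TC(G)=2\cd(G)$ for non-cyclic torsion-free hyperbolic groups; see \cite{Li22,HL22} for extensions. Nilpotent groups lie at the other extreme. Write $h$ for the Hirsch length and $Z(G)$ for the center. For a finitely generated torsion-free nilpotent group $G$, Grant \cite{Gra12} proved that
\[h(G)\leq \TC(G)\leq 2h(G)-h(Z(G)).\]
This raises the following question, which to our knowledge has remained open.

\begin{question}\label{q:nil}
Is Grant's upper bound attained for every finitely generated torsion-free nilpotent group?
\end{question}

The available general lower bounds do not help here. Grant, Lupton and Oprea \cite{GLO15} showed that $\TC(G)\geq\cd(A\times B)$ if every conjugate of the subgroup $A$ meets the subgroup $B$ trivially. In a torsion-free nilpotent group this condition forces $h(A)+h(B)\leq h(G)$. Espinosa Baro, Farber, Mescher and Oprea \cite{EFMO} showed that
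\begin{equation}\label{eq:efmo}
\TC_r(G)\geq r\cd(G)-\max\{\cd(C_G(g))\mid g\neq 1\},
\end{equation}
which gives only $(r-1)\cd(G)$ once the center is non-trivial. Torsion-free nilpotent groups are shown in \cite{FGLO19} to be \emph{principal}, but their topological complexity is not computed there. For recent work on the method of \cite{FM20}, see \cite{Min26}.

We answer Question \ref{q:nil} affirmatively. Our method comes from Le\'on \'Alvarez's computation \cite{LA23} of the dimension of $\Z^n$ for the family of subgroups of rank at most $k$. He climbs the filtration by rank with one L\"uck--Weiermann push-out \cite{LW12} for each rank, checks that each step costs at most one dimension, and extracts a non-zero class from the top of the Mayer--Vietoris sequence. We run this scheme on the family $\calD$, filtered by the rank of the \emph{fixed set} of a subgroup. It shows that the singular part of the classifying space is one dimension too small to support a top class. For groups with small centralizers, push-outs were already used in this way in \cite{Li22,HL22}. The filtration by rank is what allows long chains of large centralizers.

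\subsection*{The topological complexity of nilmanifolds}

\begin{theorem}\label{thm:nil}
Let $G$ be a finitely generated torsion-free nilpotent group. Then, for every $r\geq 2$,
\[\TC_r(G)=r\,h(G)-h(Z(G)).\]
\end{theorem}

Equivalently, a closed nilmanifold with Lie algebra $\mathfrak g$ has $\TC_r=r\dim\mathfrak g-\dim Z(\mathfrak g)$.

\subsection*{The $\calD$-dimension of polycyclic groups}
A group has \emph{unique roots} if $x^m=y^m$ with $m\geq1$ implies $x=y$. Torsion-free nilpotent groups have this property, so Theorem \ref{thm:nil} is a special case of the next result. Here $\cd_\calD$ is the Bredon cohomological dimension.

\begin{theorem}\label{thm:poly}
Let $G$ be a virtually polycyclic group with unique roots. Then, for every $r\geq2$,
\[\TC_r(G)=\cd_{\calD}(G^r)=\gd_{\calD}(G^r)=r\,h(G)-h(Z(G)).\]
\end{theorem}

\begin{corollary}\label{cor:solv}
The formulas of Theorem \ref{thm:poly} hold for every lattice in an exponential solvable Lie group. Moreover, every virtually polycyclic group has a subgroup of finite index all of whose subgroups satisfy them.
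\end{corollary}

Some hypothesis on roots is needed. The Klein bottle group has $2h(G)-h(Z(G))=3$ but $\TC(G)=4$ \cite{CV17}. We do not determine $\TC_r$ for polycyclic groups without unique roots.

\subsection*{The parametrized topological complexity of epimorphisms}
An epimorphism of groups $\rho$ induces a fibration of classifying spaces. Its parametrized topological complexity $\TC[\rho]$ is studied in \cite{Gra22}.

\begin{theorem}\label{thm:par}
Let $G$ be a virtually polycyclic group with unique roots and let $\rho\colon G\to Q$ be an epimorphism with kernel $N$. Then
\[\TC[\rho]=h(N)+h(G)-h(C_G(N)).\]
\end{theorem}

\subsection*{The topological complexity of locally symmetric spaces}
For closed negatively curved manifolds, $\TC_r$ is maximal by \cite{Dra20,HL22}. In higher rank the centralizers are large, and \eqref{eq:efmo} leaves a gap. The last step of our argument, combined with convexity, closes it.

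\begin{theorem}\label{thm:npc}
Let $M$ be a closed connected real analytic Riemannian $n$-manifold of non-positive curvature whose universal cover has no Euclidean de Rham factor. Then $\TC_r(M)=rn$ for every $r\geq2$. In particular, this holds for every closed locally symmetric manifold of non-compact type.
\end{theorem}

\subsection*{Outline of the paper}
Section \ref{sec:prel} collects what we need on classifying spaces, equivariant cohomology and polycyclic groups. Section \ref{sec:main} carries out the induction on rank and proves Theorem \ref{thm:main}, which contains Theorems \ref{thm:nil}, \ref{thm:poly} and \ref{thm:par}. Section \ref{sec:app} deduces these results, gives examples, and proves Theorem \ref{thm:npc}.

\section{Preliminaries}\label{sec:prel}

\subsection*{The family of a transitive action}
Let a group $P$ act transitively on a set $S$ with point stabilizer $\Delta$. Let $\calD$ be the family of subgroups of $P$ that fix a point of $S$, that is, those conjugate into $\Delta$. A \emph{model for $E_\calD P$} is a $P$-CW-complex with isotropy groups in $\calD$ on which every member of $\calD$ has a contractible fixed set.

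For $T\subseteq S$, let $X(T)=T*T*\cdots$ be the infinite join. It is the simplicial complex whose simplices are the finite subsets of $T\times\N$ on which the second projection is injective. It is contractible if $T\neq\emptyset$, and $X(T)\cap X(T')=X(T\cap T')$. The \emph{support} of a simplex is its image in $T$.

An element of $P$ that preserves a simplex of $X(S)$ fixes its support pointwise, and $X(S)^H=X(S^H)$ for all $H\leq P$. Hence $X(S)$ is a model for $E_\calD P$. We write $P_T$ for the setwise stabilizer of $T$ and $P^T$ for its pointwise stabilizer.

\subsection*{Sectional category}
Let $\secat(\Delta,P)$ be the least $m$ such that $BP$ is covered by $m+1$ open sets over each of which the covering $B\Delta\to BP$ has a section.

\begin{theorem}[\cite{FGLO19,FO19,BCE22}]\label{thm:secat}
Suppose that $P$ has a finite classifying space. Then $\secat(\Delta,P)$ is the least $m$ for which there is a $P$-map from $EP$ to the $m$-skeleton of a given model for $E_\calD P$. If $G$ has a finite classifying space and $\Delta\leq G^r$ is the diagonal, then $\TC_r(G)=\secat(\Delta,G^r)$.
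\end{theorem}

These references use the smaller collection of finite intersections of conjugates of $\Delta$. The complex $X(S)$ is a classifying space for both collections.

\subsection*{Bredon cohomology}
A \emph{Bredon module} $\calM$ is a contravariant functor from the category of orbits $P/H$, with $H\in\calD$, to abelian groups. The groups $H^*_\calD(P;\calM)$ are computed by the Bredon cochains of any model for $E_\calD P$. These cochains have one factor $\calM(P/H)$ for each orbit of cells of type $P/H$. The supremum of the degrees in which $H^*_\calD(P;\calM)\neq0$ for some $\calM$ is $\cd_\calD(P)$. By \cite[Theorem 0.1]{LM00},
\begin{equation}\label{eq:LM}
\cd_\calD(P)\leq\gd_\calD(P)\leq\max\{\cd_\calD(P),3\}.
\end{equation}
If $V$ is a $\Z P$-module and $\calM(P/H)=V^H$, the Bredon cochain complex of a $P$-complex $Y$ is $\Hom_P(C_*(Y),V)$.

\subsection*{The Mayer--Vietoris sequence}
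For a group $K$, a $K$-CW-pair $(Y,Y')$ and a $\Z K$-module $V$, let $H^*_K(Y,Y';V)$ be the cohomology of $\Hom_K(C_*(EK)\otimes C_*(Y,Y'),V)$. We use three standard properties; see \cite[Chapter VII]{Bro82}.
\begin{enumerate}[(E1)]
\item If $Y$ is contractible, then $H^*_K(Y;V)=H^*(K;V)$.
\item If $K$ acts freely on $Y-Y'$, then $H^*_K(Y,Y';V)$ is the cohomology of the complex $\Hom_K(C_*(Y,Y'),V)$.
\item If $Y$ is obtained from $Y'$ by attaching complexes $K\times_{K_j}Y_j$ along subcomplexes $K\times_{K_j}Y'_j$, then the following sequence is exact:
\[\prod_j H^{i-1}_{K_j}(Y_j';V)\longrightarrow H^i_K(Y;V)\longrightarrow H^i_K(Y';V)\oplus\prod_jH^i_{K_j}(Y_j;V).\]
\end{enumerate}

\subsection*{Polycyclic groups and unique roots}
Subgroups and quotients of virtually polycyclic groups are virtually polycyclic. The Hirsch length is additive in extensions, and it drops on passing to a subgroup of infinite index \cite{Seg83}. A torsion-free virtually polycyclic group $K$ is the fundamental group of a closed aspherical smooth manifold of dimension $h(K)$ \cite{Bau04}. So $K$ has a finite classifying space, and it is a Poincar\'e duality group with $\cd(K)=\gd(K)=h(K)$.

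A group with unique roots is torsion-free. In such a group,
\begin{equation}\label{eq:isolated}
\text{if $y^m$ commutes with $b$ for some $m\geq1$, then so does $y$,}
\end{equation}
because $(byb^{-1})^m=y^m$.

\section{The $\calD$-dimension of a polycyclic group}\label{sec:main}

The goal of this section is Theorem \ref{thm:main}. Both the upper and the lower bound follow from one lemma, which is the analogue of the induction in \cite[Section 3]{LA23}. For a collection $\calP$ of subsets of a set, put $X(\calP)=\bigcup_{F\in\calP}X(F)$.

\begin{lemma}\label{lem:rank}
Let $k\geq-1$ and $a\geq0$ be integers, and let a group $K$ act on a set. Let $\calP$ be a $K$-invariant collection of non-empty subsets that contains every non-empty intersection of two of its members. Let $\rk\colon\calP\to\{0,\dots,k\}$ be a $K$-invariant function such that
\begin{enumerate}[a)]
\item $\rk F<\rk F'$ whenever $F\subsetneq F'$;
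\item $\cd(K_F)\leq\rk F+a$ for every $F\in\calP$.
\end{enumerate}
Then $H^i_K(X(\calP);V)=0$ for all $i>k+a$ and all $\Z K$-modules $V$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all groups and collections at once. If $k=-1$, then $\calP$ is empty and there is nothing to prove.

Let $k\geq0$, and let $\calP'$ consist of the members of rank at most $k-1$. For $F$ of rank $k$, let $\calP_{<F}$ consist of the members properly contained in $F$, and put $\partial X(F)=X(\calP_{<F})$. By a) and closure under intersections,
\[X(F)\cap X(\calP')=\partial X(F).\]
For the same reasons, $X(F)\cap X(F')\subseteq X(\calP')$ if $F$ and $F'$ are distinct members of rank $k$. So, if $I$ represents the $K$-orbits of members of rank $k$, we have a $K$-push-out
\begin{equation}\label{eq:pushout}
\vcenter{\xymatrix{
\displaystyle\bigsqcup_{F\in I}K\times_{K_F}\partial X(F)\ar[r]\ar[d] & X(\calP')\ar[d]\\
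\displaystyle\bigsqcup_{F\in I}K\times_{K_F}X(F)\ar[r] & X(\calP).}}
\end{equation}
By (E1) and (E3), the sequence
\[\prod_{F\in I}H^{i-1}_{K_F}(\partial X(F);V)\to H^i_K(X(\calP);V)\to H^i_K(X(\calP');V)\oplus\prod_{F\in I}H^i(K_F;V)\]
is exact. Let $i>k+a$. The pairs $(K_F,\calP_{<F})$ and $(K,\calP')$ satisfy the hypotheses of the lemma with $k-1$ in place of $k$. By induction, the left-hand term and $H^i_K(X(\calP');V)$ vanish. The groups $H^i(K_F;V)$ vanish by b). Hence the middle term vanishes.
\end{proof}

We now fix a group $G$, a normal subgroup $N$ and an integer $r\geq2$. For Theorem \ref{thm:poly} the reader may take $N=G$. Put
\[P=\{(g_1,\dots,g_r)\in G^r\mid g_1N=\dots=g_rN\},\qquad S=N^{r-1}.\]
The group $P$ acts on $S$ by
\[(g_1,\dots,g_r)\cdot(x_1,\dots,x_{r-1})=(g_1x_1g_r^{-1},\dots,g_{r-1}x_{r-1}g_r^{-1}).\]
The normal subgroup $L=N^{r-1}\times1$ acts simply transitively, by left multiplication. The stabilizer of $1\in S$ is the diagonal $\Delta\cong G$, which acts by conjugation. So $P=L\rtimes\Delta$, and the kernel $P^S$ of the action is the diagonal copy of $C_G(N)$. We put
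\[\Gamma=P/P^S=L\rtimes A,\qquad\text{where } A=G/C_G(N).\]

\begin{definition}
A \emph{flat} is a non-empty set of the form $S^H$ with $H\leq P$. For a flat $F$, put $W_F=P_F/P^F$, and let $\partial X(F)$ be the union of the complexes $X(F')$ over all flats $F'\subsetneq F$.
\end{definition}

The set $S$ is a flat, with $W_S=\Gamma$. The collection of flats is $P$-invariant and closed under non-empty intersections. We write $X=X(S)$, and $X^{\sing}$ for the set of points of $X$ with non-trivial stabilizer in $\Gamma$.

\begin{lemma}\label{lem:flats}
Let $F$ be a flat.
\begin{enumerate}[a)]
\item There is a subgroup $B\leq G$ such that $F=x\,C^{r-1}$ for every $x\in F$, where $C=C_N(B)$.
\item Every simplex of $X(F)$ that is not in $\partial X(F)$ has stabilizer $P^F$. In particular, $W_F$ acts freely on $X(F)-\partial X(F)$.
\item $X^{\sing}=\partial X(S)$.
\end{enumerate}
\end{lemma}

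\begin{proof}
a) After translating by an element of $L$, we may assume that $1\in F=S^H$. Then $H$ is the diagonal copy of a subgroup $B\leq G$, and $S^H=C_N(B)^{r-1}$.

b) A simplex of $X(F)$ with support $T$ has stabilizer $P^T\supseteq P^F$. The fixed set of $P^T$ is a flat that contains $T$ and is contained in $F$. If the simplex is not in $\partial X(F)$, this flat equals $F$, and so $P^T=P^F$.

c) By b), $X^{\sing}\subseteq\partial X(S)$. Conversely, if $F=S^H$ is a proper flat, then $H$ has non-trivial image in $\Gamma$ and fixes $X(F)$.
\end{proof}

The next lemma is a form of the Bredon lower bound of \cite{FGLO19}. Like the previous one, it holds for arbitrary $G$ and $N$, subject to the stated finiteness condition.

\begin{lemma}\label{lem:criterion}
Suppose that $P$ has a finite classifying space. Let $u\in H^d(\Gamma;V)$ be a class that restricts to zero in $H^d_\Gamma(X^{\sing};V)$ and has non-zero inflation in $H^d(P;V)$. Then $\secat(\Delta,P)\geq d$ and $\cd_\calD(P)\geq d$.
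\end{lemma}

\begin{proof}
By (E1), we may regard $u$ as an element of $H^d_\Gamma(X;V)$. By hypothesis it comes from $H^d_\Gamma(X,X^{\sing};V)$. By (E2), there is then a cocycle $c\in\Hom_\Gamma(C_d(X),V)$ whose pull-back under a cellular $\Gamma$-map $E\Gamma\to X$ represents $u$.

Since $X$ is contractible, any two $P$-maps $EP\to X$ are $P$-homotopic. So for every cellular $P$-map $f\colon EP\to X$, the cocycle $f^*c$ represents the inflation of $u$, which is non-zero. Hence $f$ cannot have its image in the $(d-1)$-skeleton, and Theorem \ref{thm:secat} gives $\secat(\Delta,P)\geq d$.

It also follows that $c$ is not a coboundary in $\Hom_P(C_*(X),V)$. Thus $H^d_\calD(P;\calM)\neq0$ for the Bredon module $\calM(P/H)=V^H$.
\end{proof}

For the rest of the section, $G$ is virtually polycyclic with unique roots. Then $P$ is torsion-free and virtually polycyclic. We define the \emph{rank} of a flat by $\rk F=h(L_F)$, and we put
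\[n=\rk S=(r-1)h(N),\qquad a=h(A)=h(G)-h(C_G(N)),\qquad d=n+a=h(\Gamma).\]
The rank is $P$-invariant because $L$ is normal in $P$. If $F=xC^{r-1}$, then $L_F$ is conjugate to $C^{r-1}$, so $\rk F=(r-1)h(C)$.

\begin{lemma}\label{lem:hyp}
Let $F'\subseteq F$ be flats.
\begin{enumerate}[a)]
\item If $F'\neq F$, then $\rk F'<\rk F$.
\item The group $W_F$ is torsion-free.
\item The stabilizer of $F'$ in $W_F$ has cohomological dimension at most $\rk F'+a$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Choose $x\in F'$. By Lemma \ref{lem:flats}, $F'=x(C')^{r-1}$ and $F=xC^{r-1}$ with $C'\subsetneq C\leq N$, where $C'$ is the centralizer in $N$ of a subgroup of $G$. If $C'$ had finite index in $C$, every element of $C$ would have a positive power in $C'$, and \eqref{eq:isolated} would give $C'=C$. So the index is infinite and $h(C')<h(C)$.

b) Suppose that $p=(g_1,\dots,g_r)\in P$ and that $p^m$ fixes $x\in S$ for some $m\geq1$. This means that $g_i^m=(x_ig_rx_i^{-1})^m$ for all $i<r$. By uniqueness of roots $g_i=x_ig_rx_i^{-1}$, so $p$ fixes $x$. Hence $p^m\in P^F$ implies $p\in P^F$.

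c) The group $\Gamma_{F'}$ is an extension of $L_{F'}$ by a subgroup of $A$, so $h(\Gamma_{F'})\leq\rk F'+a$. Since $P^S\leq P^F$, the stabilizer of $F'$ in $W_F$ is a quotient of a subgroup of $\Gamma_{F'}$. It is torsion-free by b). Its cohomological dimension therefore equals its Hirsch length, which is at most $\rk F'+a$.
\end{proof}

\begin{corollary}\label{cor:boundary}
Let $F$ be a flat of rank $k$ and let $V$ be a $\Z W_F$-module. Then
\[H^i_{W_F}(\partial X(F);V)=0\ \text{ for } i\geq k+a,\qquad H^i_{W_F}(X(F),\partial X(F);V)=0\ \text{ for } i>k+a.\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:hyp}, we can apply Lemma \ref{lem:rank} to the action of $W_F$ on $F$ and to the flats properly contained in $F$, whose ranks are at most $k-1$. This gives the first statement. Lemma \ref{lem:hyp} c) with $F'=F$ gives $\cd(W_F)\leq k+a$. The second statement now follows from (E1) and the long exact sequence of the pair.
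\end{proof}

\begin{proposition}[The upper bound]\label{prop:upper}
We have $\cd_\calD(P)\leq d$ and $\gd_\calD(P)\leq d$.
\end{proposition}

\begin{proof}
Let $X_k$ be the union of the complexes $X(F)$ over the flats of rank at most $k$. Then $X_{-1}=\emptyset$ and $X_n=X$. Let $I_k$ represent the $P$-orbits of flats of rank $k$. As in \eqref{eq:pushout}, $X_k$ is obtained from $X_{k-1}$ by attaching $P\times_{P_F}X(F)$ along $P\times_{P_F}\partial X(F)$ for each $F\in I_k$.

Let $\calM$ be a Bredon module. Since $P^F$ is normal in $P_F$, the group $\calM(P/P^F)$ is a $\Z W_F$-module. By Lemma \ref{lem:flats} b), the Bredon cochain complex of the pair $(X_k,X_{k-1})$ is
\[\prod_{F\in I_k}\Hom_{W_F}\big(C_*(X(F),\partial X(F)),\,\calM(P/P^F)\big).\]
By (E2) and Corollary \ref{cor:boundary}, its cohomology vanishes in degrees above $k+a$. Induction on $k$ gives $H^i_\calD(P;\calM)=0$ for $i>n+a$. So $\cd_\calD(P)\leq d$.

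If $d\geq3$, then $\gd_\calD(P)\leq d$ by \eqref{eq:LM}. Suppose that $d\leq2$. The group $A$ is torsion-free, being a subgroup of $\Gamma=W_S$, and it acts faithfully on $N$. If $A$ were non-trivial, we would have $a\geq1$ and $N\neq1$, and hence $h(N)=1$. Then $N\cong\Z$, but $\Aut(\Z)$ is finite. So $A$ is trivial and $\Delta=P^S$. A $d$-dimensional model for $E\Gamma$ is then a model for $E_\calD P$.
\end{proof}

\begin{remark}
The subgroups whose fixed set in $S$ has rank at least $k$ form a family $\calD_k$. By Lemma \ref{lem:hyp} a), having the same fixed set is an equivalence relation on $\calD_k-\calD_{k+1}$ of the kind required in \cite[Section 2]{LW12}. The complex $X_k$ consists of the points whose isotropy lies outside $\calD_{k+1}$. So the push-outs above attach the L\"uck--Weiermann strata of this chain of families, beginning with the most singular one.
\end{remark}

\begin{proposition}[The lower bound]\label{prop:lower}
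We have $\secat(\Delta,P)\geq d$ and $\cd_\calD(P)\geq d$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hyp} b), $\Gamma$ is a Poincar\'e duality group of dimension $d$. Let $u$ be a generator of $H^d(\Gamma;\Z\Gamma)\cong\Z$. By Lemma \ref{lem:flats} c) and Corollary \ref{cor:boundary} with $F=S$,
\[H^d_\Gamma(X^{\sing};\Z\Gamma)=0.\]
By Lemma \ref{lem:criterion}, it remains to show that the inflation of $u$ to $P$ is non-zero.

Consider the Lyndon--Hochschild--Serre spectral sequence
\[E_2^{p,q}=H^p\big(\Gamma;H^q(P^S;\Z\Gamma)\big)\Longrightarrow H^{p+q}(P;\Z\Gamma).\]
The group $P^S$ has a finite classifying space and acts trivially on the free abelian group $\Z\Gamma$. Hence
\[H^q(P^S;\Z\Gamma)\cong H^q(P^S;\Z)\otimes\Z\Gamma,\]
with the diagonal action of $\Gamma$. This module is induced from the trivial subgroup, and so is its tensor product with the orientation module of $\Gamma$. Induced modules have no homology in positive degrees, so Poincar\'e duality gives $E_2^{p,q}=0$ for $p<d$. Thus no differential hits $E^{d,0}$, and the inflation $H^d(\Gamma;\Z\Gamma)\to H^d(P;\Z\Gamma)$ is injective.
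\end{proof}

Theorem \ref{thm:secat} gives $\secat(\Delta,P)\leq\gd_\calD(P)$. Together with Propositions \ref{prop:upper} and \ref{prop:lower}, this proves the following.

\begin{theorem}\label{thm:main}
Let $G$ be a virtually polycyclic group with unique roots, let $N$ be a normal subgroup and let $r\geq2$. Let $P$ be the $r$-fold fiber product of $G$ over $G/N$, and let $\Delta\leq P$ be the diagonal. Then
\[\secat(\Delta,P)=\cd_\calD(P)=\gd_\calD(P)=(r-1)h(N)+h(G)-h(C_G(N)).\]
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{Nilmanifolds and solvmanifolds}

\begin{proof}[Proof of Theorems \ref{thm:poly} and \ref{thm:nil}]
Take $N=G$ in Theorem \ref{thm:main}. Then $P=G^r$ and $C_G(N)=Z(G)$, and $\secat(\Delta,P)=\TC_r(G)$ by Theorem \ref{thm:secat}. This is Theorem \ref{thm:poly}.

A finitely generated torsion-free nilpotent group is polycyclic. By Mal'cev's theorem it is a lattice in a simply connected nilpotent Lie group \cite[Chapter II]{Rag72}. The exponential map of that Lie group is bijective, so roots are unique. This gives Theorem \ref{thm:nil}.
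\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:solv}]
An exponential solvable Lie group is simply connected and its exponential map is bijective. So it has unique roots, and its lattices are polycyclic \cite[Chapter III]{Rag72}.

A virtually polycyclic group is linear over $\Z$ \cite[Chapter 5]{Seg83}. It therefore has a subgroup $G_0$ of finite index that is \emph{neat}, meaning that the eigenvalues of each element generate a torsion-free group \cite[Theorem 6.11]{Rag72}. The group $G_0$ is torsion-free, and each of its cyclic subgroups has connected Zariski closure. If $x^m=y^m$ in $G_0$, then $\langle x\rangle$, $\langle x^m\rangle$ and $\langle y\rangle$ have the same Zariski closure. Hence $x$ and $y$ commute, $(xy^{-1})^m=1$, and $x=y$. So $G_0$ and all its subgroups have unique roots.
\end{proof}

\begin{corollary}
Let $r\geq2$.
\begin{enumerate}[a)]
\item The integral Heisenberg group of Hirsch length $2m+1$ has $\TC_r=r(2m+1)-1$.
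\item For $m\geq2$, the group of unitriangular integer $m\times m$ matrices has $\TC_r=r\binom m2-1$.
\item Let $\phi\in GL_m(\Z)$ be different from the identity, and suppose that no root of unity other than $1$ is an eigenvalue of $\phi$. Then
\[\TC_r(\Z^m\rtimes_\phi\Z)=r(m+1)-\operatorname{rank}\ker(\phi-1).\]
\end{enumerate}
\end{corollary}

\begin{proof}
In a) and b) the center is infinite cyclic. In c), let $t$ generate $\Z$ and suppose that two elements have the same $k$-th power. They have the same image in $\Z$, so they are $vt^j$ and $wt^j$ with
\[(1+\phi^j+\dots+\phi^{j(k-1)})(v-w)=0.\]
The hypothesis makes this operator injective, so $v=w$ and roots are unique. The hypothesis also implies that $\phi$ has infinite order, so the center is $\ker(\phi-1)$.
\end{proof}

\subsection{Epimorphisms}

\begin{proof}[Proof of Theorem \ref{thm:par}]
By \cite{Gra22}, $\TC[\rho]$ is the sectional category of the diagonal subgroup of $G\times_QG$. Apply Theorem \ref{thm:main} with $r=2$.
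\end{proof}

\subsection{Locally symmetric spaces}
In this subsection $M$ is as in Theorem \ref{thm:npc}, and $G=\pi_1(M)$ acts on the universal cover $\widetilde M$. The group $G$ need not have unique roots, and Lemma \ref{lem:hyp} a) may fail. We verify the hypothesis of Lemma \ref{lem:criterion} by convexity instead.

If $g\in G$ has a centralizer of finite index, its displacement function is convex and bounded, hence constant. So $g$ is a Clifford translation. As $\widetilde M$ has no Euclidean factor, $g=1$ \cite[Theorem II.6.15]{BH99}. Thus
\begin{equation}\label{eq:icc}
\text{every non-trivial element of $G$ has a centralizer of infinite index.}
\end{equation}

Call a non-empty closed subset of $\widetilde M$ \emph{straight} if it contains the whole geodesic line through any two of its points. A straight set with an interior point is all of $\widetilde M$. A \emph{core} of a subgroup $C\leq G$ is a $C$-invariant straight set on which $C$ acts cocompactly.

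\begin{lemma}\label{lem:cores}
Let $C\leq G$.
\begin{enumerate}[a)]
\item If $C$ is the centralizer of a finite set, then $C$ has a core and is finitely generated.
\item If $C$ has a core, then every $C$-invariant straight set contains a core of $C$.
\item Any two cores of $C$ are at a constant distance $\delta$ from each other. They are the ends of a convex subset isometric to $Z\times[0,\delta]$, all of whose slices $Z\times\{t\}$ are cores of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $C=C_G(b_1,\dots,b_s)$. The function $f(y)=\sum_i d(y,b_iy)^2$ is convex, real analytic and $C$-invariant. Let $D\subseteq\widetilde M$ be a compact set with $GD=\widetilde M$, and fix $c>0$. If $f(gy)\leq c$ with $y\in D$, then the tuple $(g^{-1}b_ig)_i$ lies in a finite set depending only on $c$. So $g$ lies in one of finitely many cosets $Cg_j$. Hence $C$ acts cocompactly on each sublevel set of $f$, and $f$ attains its minimum.

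The minimum set is closed and convex. If $f$ is constant on a non-trivial geodesic segment, then by analyticity it is constant on the whole line. So the minimum set is a core. Since $C$ acts on it properly and cocompactly, $C$ is finitely generated.

b) and c) Let $Z$ be a core and let $Z'$ be a $C$-invariant straight set. The distance to $Z'$ is convex and bounded on $Z$, so it is a constant $\delta$. By \cite[II.2.12]{BH99}, the nearest point projection maps $Z$ isometrically onto a convex subset $Z''$ of $Z'$, and the convex hull of $Z\cup Z''$ is isometric to $Z\times[0,\delta]$. This identification is $C$-equivariant. Each slice is convex and equivariantly isometric to $Z$, so it is a core. This proves b). If $Z'$ is itself a core, the same argument applies with the roles exchanged. It gives $Z''=Z'$, which proves c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:npc}]
We use the notation of Section \ref{sec:main} with $N=G$. By \eqref{eq:icc} the center of $G$ is trivial, so $\Gamma=P=G^r$ and $\widetilde M^r$ is a model for $EP$. Theorem \ref{thm:secat} and cellular approximation give $\TC_r(M)\leq rn$. By Lemma \ref{lem:criterion}, it suffices to show that the generator $u$ of $H^{rn}(P;\Z/2)$ restricts to zero in $H^{rn}_P(X^{\sing};\Z/2)$.

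\emph{Step 1: a convex set for each simplex.}
Let $\tau$ be a simplex of $X^{\sing}$, and let $F(\tau)\subseteq S$ be the fixed set of its stabilizer. If $\tau\subseteq\tau'$, then $F(\tau)\subseteq F(\tau')$. Translating a point of the support of $\tau$ to $1$, we see that
\[F(\tau)=xC^{r-1},\qquad C=C_G(B),\]
where $B\neq1$ is the centralizer of a finite set. By Lemma \ref{lem:cores} a), $B$ is finitely generated, and so $C$ has a core. Define
\[Y_\tau=\bigcup_{Z\text{ a core of }C}x_1Z\times\dots\times x_{r-1}Z\times Z\ \subseteq\ \widetilde M^r.\]
This set does not depend on the choice of $x\in F(\tau)$, because cores are $C$-invariant. The element $p=(g_1,\dots,g_r)$ replaces $x_i$ by $g_ix_ig_r^{-1}$, $C$ by $g_rCg_r^{-1}$, and $Z$ by $g_rZ$. So $Y_{p\tau}=pY_\tau$. By Lemma \ref{lem:cores} c), $Y_\tau$ is convex.

\emph{Step 2: $Y_\tau$ is nowhere dense.}
Fix a core $Z_0$ of $C$. By \eqref{eq:icc}, $C$ has infinite index, so $Z_0\neq\widetilde M$ and $Z_0$ has empty interior. Hence the distance to $Z_0$ is not constant on any non-empty open set. By Lemma \ref{lem:cores} c), $Y_\tau$ is contained in
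\[\{(y_1,\dots,y_r)\mid d(x_1^{-1}y_1,Z_0)=d(y_r,Z_0)\},\]
which is closed and has empty interior. There are countably many simplices $\tau$, so by Baire's theorem some point $w\in\widetilde M^r$ lies in no $Y_\tau$. The same is then true of every point of the orbit $Pw$.

\emph{Step 3: intersections along chains.}
Let $\sigma=(\tau_0\subset\dots\subset\tau_j)$ be a simplex of the barycentric subdivision of $X^{\sing}$, and put $Y_\sigma=\bigcap_iY_{\tau_i}$. Choose $x\in F(\tau_0)$. Then $F(\tau_i)=xC_i^{r-1}$ with $C_0\leq\dots\leq C_j$. By Lemma \ref{lem:cores} b), there are cores $Z_i$ of $C_i$ with $Z_0\subseteq\dots\subseteq Z_j$. For $y\in Z_0$, the point $(x_1y,\dots,x_{r-1}y,y)$ lies in $Y_\sigma$. So $Y_\sigma$ is non-empty and convex, and therefore contractible.

\emph{Step 4: conclusion.}
Give $X^{\sing}$ its second barycentric subdivision, and consider the free $P$-complex $EP\times X^{\sing}$. To a cell $e\times(\sigma_0\subset\dots\subset\sigma_m)$ assign the set $Y_{\sigma_0}$. This assignment is equivariant. Since $Y_{\sigma_i}\subseteq Y_{\sigma_0}$ for all $i$, the faces of a cell are assigned subsets of the set assigned to the cell. By Step 3 and induction over the orbits of cells, there is a $P$-map
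\[\psi\colon EP\times X^{\sing}\longrightarrow\widetilde M^r\]
that sends each cell into its assigned set. By Step 2, $\psi$ misses the orbit $Pw$.

Any two $P$-maps from a free $P$-complex to $\widetilde M^r$ are $P$-homotopic. Hence the projection $EP\times_PX^{\sing}\to BP=M^r$ is homotopic to a map that misses a point. The class $u$ vanishes on the complement of a point in $M^r$, so it restricts to zero in $H^{rn}_P(X^{\sing};\Z/2)$.

Finally, a symmetric space of non-compact type is real analytic, is non-positively curved, and has no Euclidean factor.
\end{proof}

\begin{thebibliography}{FGLO19}

\bibitem[Bau04]{Bau04} O.~Baues, \emph{Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups}, Topology 43 (2004), 903--924.

\bibitem[BCE22]{BCE22} Z.~B\l aszczyk, J.~Carrasquel-Vera and A.~Espinosa Baro, \emph{On the sectional category of subgroup inclusions and Adamson cohomology theory}, J. Pure Appl. Algebra 226 (2022); arXiv:2012.11912.

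\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bro82]{Bro82} K.~S.~Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem[CV17]{CV17} D.~Cohen and L.~Vandembroucq, \emph{Topological complexity of the Klein bottle}, J. Appl. Comput. Topol. 1 (2017), 199--213.

\bibitem[Dra20]{Dra20} A.~Dranishnikov, \emph{On topological complexity of hyperbolic groups}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1904.06720.

\bibitem[EFMO23]{EFMO} A.~Espinosa Baro, M.~Farber, S.~Mescher and J.~Oprea, \emph{Sequential topological complexity of aspherical spaces and sectional categories of subgroup inclusions}, arXiv:2312.01124.

\bibitem[Far03]{Far03} M.~Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.

\bibitem[Far06]{Far06} M.~Farber, \emph{Topology of robot motion planning}, in: Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, 2006, 185--230.

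\bibitem[FGLO19]{FGLO19} M.~Farber, M.~Grant, G.~Lupton and J.~Oprea, \emph{Bredon cohomology and robot motion planning}, Algebr. Geom. Topol. 19 (2019), 2023--2059.

\bibitem[FM20]{FM20} M.~Farber and S.~Mescher, \emph{On the topological complexity of aspherical spaces}, J. Topol. Anal. 12 (2020); arXiv:1708.06732.

\bibitem[FO19]{FO19} M.~Farber and J.~Oprea, \emph{Higher topological complexity of aspherical spaces}, Topology Appl. 258 (2019), 142--160.

\bibitem[Gra12]{Gra12} M.~Grant, \emph{Topological complexity, fibrations and symmetry}, Topology Appl. 159 (2012), 88--97.

\bibitem[Gra22]{Gra22} M.~Grant, \emph{Parametrised topological complexity of group epimorphisms}, Topol. Methods Nonlinear Anal. 60 (2022).

\bibitem[GLO15]{GLO15} M.~Grant, G.~Lupton and J.~Oprea, \emph{New lower bounds for the topological complexity of aspherical spaces}, Topology Appl. 189 (2015); arXiv:1309.4192.

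\bibitem[HL22]{HL22} S.~Hughes and K.~Li, \emph{Higher topological complexity of hyperbolic groups}, J. Appl. Comput. Topol. 6 (2022).

\bibitem[LA23]{LA23} P.~L.~Le\'on \'Alvarez, \emph{Classifying spaces for families of abelian subgroups of braid groups, RAAGs and graphs of abelian groups}, arXiv:2304.14315.

\bibitem[Li22]{Li22} K.~Li, \emph{On the topological complexity of toral relatively hyperbolic groups}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem[LM00]{LM00} W.~L\"uck and D.~Meintrup, \emph{On the universal space for group actions with compact isotropy}, Contemp. Math. 258 (2000), 293--305.

\bibitem[LW12]{LW12} W.~L\"uck and M.~Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012); arXiv:math/0702646.

\bibitem[Min26]{Min26} Y.~Minowa, \emph{On the topological complexity of non-simply connected spaces}, arXiv:2603.09407.

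\bibitem[Rag72]{Rag72} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[Rud10]{Rud10} Y.~Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. 157 (2010), 916--920.

\bibitem[Seg83]{Seg83} D.~Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\end{thebibliography}
\end{document}
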